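\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\tfrac12}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\zz}{\frac{\zeta'}{\zeta}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The log-derivative of the zeta-function at many points]{Bounding the log-derivative of the zeta-function at many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis, we improve Littlewood's bound for $\zeta'/\zeta$ in the critical strip by a power of $\log t$, outside a very small part of any short interval. At a single point we obtain a leading constant that cannot be lowered for Beurling zeta-functions, and we then lower it on all of $[T,2T]$ apart from a set of measure $(\log T)^{O(1)}$.
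\end{abstract}

\maketitle

\section{Introduction}

Write $s=\si+it$, and let $\zeta(s)$ and $\Lambda(n)$ denote the functions of Riemann and von Mangoldt, so that
$$
-\zz(s)=\sum_{n\geq 2}\frac{\Lambda(n)}{n^s}\qquad(\si>1).
$$
Under the Riemann hypothesis (RH), Littlewood proved for fixed $\hh<\si<1$ that
\begin{equation}\label{littlewood}
\zz(\si+it)\ll(\log t)^{2-2\si}.
\end{equation}
The true exponent is expected to be $1-\si+o(1)$ (compare \cite{M2}), but later work has only affected the implied constant. Chirre and Gon\c{c}alves \cite[Theorem 1]{CG} showed that
\begin{equation}\label{CG}
\bigg|\zz(\si+it)\bigg|\leq \frac{B_\si}{\si(1-\si)}(\log t)^{2-2\si}+O\bigg(\frac{(\log t)^{2-2\si}}{(\si-\hh)(1-\si)^2\log\log t}\bigg)
\end{equation}
for $\hh+\frac{\lambda_0+c}{\log\log t}\leq\si\leq1-\frac{c}{\sqrt{\log\log t}}$, with $\lambda_0=0.771\ldots$ and an explicit $B_\si>-\si^2+3\si-1$. Carneiro, Chirre and Milinovich \cite{CChiM} had bounded the real part with $-\si^2+3\si-1$ in place of $B_\si$. Chirre, Hagen and Simoni\v{c} \cite{CHS} later reduced the leading constant in \eqref{CG} to a number that still exceeds $1/(1-\si)$.

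Our aim is to show that \eqref{littlewood} can be close to the truth at only very few points of a short interval. For $0<\theta\leq 1$ put
$$
E_\si(\theta)=\sqrt\theta\int_{\theta/2}^{1/\theta}y^{\frac12-2\si}\dd y .
$$
For fixed $\si\neq\frac34$ we have $E_\si(\theta)\asymp\theta^{\min(2\si-1,\,2-2\si)}$, while $E_{3/4}(\theta)=\sqrt\theta\log(2/\theta^2)$.

\begin{theorem}\label{thm:main}
Assume RH and fix $c>0$. Let $T\geq e^9$, $3\leq H\leq T$ and $\theta=\log H/\log T$. Let $t_1,\dots,t_R\in[T,T+H]$ have mutual distances at least $d\geq1$. Then
$$
\frac1R\sum_{r=1}^R\bigg|\zz(\si+it_r)\bigg|\leq\bigg(\frac{\si}{1-\si}\cdot\frac{1+2d^{-3}}{R^{\si-1/2}}+O\bigg(\frac{E_\si(\theta)}{(1-\si)^2}\bigg)\bigg)(\log T)^{2-2\si}
$$
throughout the range
\begin{equation}\label{range}
\frac12+\frac{c}{\log\log T}\leq\si<1,
\end{equation}
with an implied constant that depends only on $c$.
\end{theorem}

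The case $R=1$, $H=3$, $d\to\infty$ contains \eqref{CG} with $\si^2$ in place of $B_\si$. The range is larger, and for fixed $\si$ the error term saves a power of $\log t$. Since $\si^2<-\si^2+3\si-1$, this case improves all three results above. At $\si=\frac34$ the leading constant is $3$, against $8.50\ldots$ in \cite{CG}, $4.89\ldots$ in \cite{CHS} and $3.66\ldots$ for the real part in \cite{CChiM}. The constant $\frac1{1-\si}-1$ is the counterpart in the strip of the recent bound $|\zz(1+it)|\leq2\log\log t-\ga_0-1+o(1)$ of Dong, Yang, Zhao and Zhou \cite[Theorem 1.18]{DYZZ}, where $\ga_0$ is Euler's constant.

When $R$ is large, it is the order of magnitude that improves.

\begin{corollary}\label{cor}
Assume RH. Fix $\hh<\si<1$ and $0<\delta<1$, let $T$ be large, and let $H=\exp((\log T)^{1-\delta})$. For all $t\in[T,T+H]$ outside a set of measure $O((\log T)^{2\delta})$ we have
$$
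\zz(\si+it)\ll(\log T)^{2-2\si-\delta\min(2\si-1,\,2-2\si)},
$$
with an extra factor $\log\log T$ when $\si=\frac34$.
\end{corollary}

For instance, if $\si>\frac34$, then the bound $O((\log T)^{1-\si})$, which has the conjectured exponent, holds on \emph{every} interval $[T,T+\exp(\sqrt{\log T})]$ outside a set of measure $O(\log T)$.

At a single point one can do slightly better than $\si/(1-\si)$ by using RH also at the heights $2t,3t,\dots$. We write $\ft f(h)=\int_\R f(v)e^{-ihv}\dd v$. A \emph{profile} is a family $(\psi_k)_{k\in\Z\setminus\{0\}}$ of compactly supported functions of bounded variation on $\R$, only finitely many of them non-zero, such that $\psi_{-k}=\overline{\psi_k}$ and
\begin{equation}\label{profile}
e^{v/2}+\sum_{k}\psi_k(v)e^{ik\al}\geq0,\qquad |\ft\psi_k(h)|\leq1
\end{equation}
for all real $v,\al,h$ and all $k$. Define
$$
\kappa_\si=\sup\bigg|\int_\R\psi_1(v)e^{(1/2-\si)v}\dd v\bigg|,
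$$
where the supremum is over all profiles.

\begin{theorem}\label{thm:point}
Assume RH and fix $\hh<\si<1$. As $t\to\infty$,
\begin{equation}\label{pointwise}
\bigg|\zz(\si+it)\bigg|\leq(\kappa_\si+o(1))(\log t)^{2-2\si}.
\end{equation}
Moreover,
\begin{equation}\label{kappa}
\frac{\si}{1-\si}-\frac{\si(2\si-1)}9\leq\kappa_\si<\frac{\si}{1-\si}.
\end{equation}
\end{theorem}

We have no closed form for $\kappa_\si$, but \eqref{kappa} determines it to within one part in $72$. If a set of polylogarithmic measure is discarded, we can go below $\kappa_\si$ on a whole dyadic interval.

\begin{theorem}\label{thm:exc}
Assume RH and fix $\hh<\si<1$.
\begin{enumerate}
\item There is $A>0$ such that, for all large $T$,
$$
\bigg|\zz(\si+it)\bigg|\leq\bigg(\frac{\si}{1-\si}-\frac{\si^2(2\si-1)}4\bigg)(\log T)^{2-2\si}
$$
for all $t\in[T,2T]$ outside a set of measure at most $(\log T)^A$.
\item If $\si>\frac34$ and $\ep>0$, there are $A,H_0>0$ such that, for $H_0\leq H\leq T$,
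$$
\bigg|\zz(\si+it)\bigg|\leq\bigg(\frac{1}{8(1-\si)}\Big(\frac{16\si-8}{4\si-3}\Big)^{2\si-1}+\ep\bigg)(\log H)^{2-2\si}
$$
for all $t\in[T,T+H]$ outside a set of measure at most $(\log T)^A$.
\end{enumerate}
\end{theorem}

The constant in (1) is smaller than $\kappa_\si$ for every $\si$, by \eqref{kappa}. The bound in (2) does not depend on $T$.

One would like to lower the exponent in \eqref{littlewood} for every $t$, and we do not achieve this. Our last result shows an obstruction. Let $\mathcal Z$ be the class of Beurling zeta-functions
$$
Z(s)=\exp\int_1^\infty x^{-s}\dd\Pi(x)\qquad(\si>1),
$$
with ${\rm d}\Pi$ a non-negative measure, that have the following properties: $(s-1)Z(s)$ continues analytically to $\si>0$; it has no zeros in $\si>\hh$; and $Z(s)\ll_\ep|t|^{\max(1/2-\si,0)+\ep}$ for $0<\si\leq 2$ and $|t|\geq1$. Under RH we have $\zeta\in\mathcal Z$.

\begin{theorem}\label{thm:sharp}
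Fix $\hh<\si<1$.
\begin{enumerate}
\item There is $Z\in\mathcal Z$ with $\limsup_{t\to\infty}(\log t)^{2\si-2}\big|\frac{Z'}Z(\si+it)\big|\geq\kappa_\si$.
\item Given $R\geq1$ and $0<\theta\leq1$, there is $Z\in\mathcal Z$ with the following property. For a sequence of $T\to\infty$ there are $t_1,\dots,t_R\in[T,T+T^\theta]$, with mutual distances tending to infinity, such that for every $r$
$$
\bigg|\frac{Z'}Z(\si+it_r)\bigg|\geq\frac17\max\big(R^{1/2-\si},\,\theta^{2\si-1},\,\theta^{2-2\si}\big)(\log T)^{2-2\si}.
$$
\end{enumerate}
\end{theorem}

Thus no argument valid in all of $\mathcal Z$ can lower $\kappa_\si$, or remove the exceptional sets, or (for $\si\neq\frac34$) improve the order of the dependence on $R$ and $\theta$ in Theorem \ref{thm:main}. We do not claim that these examples satisfy a functional equation.

The proofs use no bandlimited majorants. We start from a variant of Selberg's formula (see \cite[\S13.2]{MV}), as \cite{CHS} does. Our kernel is a rational function, chosen so that the weight on the primes is non-negative and the sum of absolute values over the zeros can be evaluated. The sum over primes is then treated at all the points at once by the method of Hal\'asz and Tur\'an \cite{HT} and Montgomery \cite{M1}. This method sees only the differences $t_r-t_{r'}$, which is why $\log H$ appears, and the abscissa $\frac34$ is familiar from it. Theorem \ref{thm:exc} adds a positivity argument in the spirit of Ihara \cite{Ih}. The extremal problem for $\kappa_\si$ is modelled on those for the least non-residue in \cite{LLS,CMQR}, where the powers of a character play the part of the multiples of $t$. The idea of building a Beurling zeta-function from factors placed at widely separated heights comes from Diamond, Montgomery and Vorhauer \cite{DMV}.

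\section{Lemmata}

We assume RH until the end of Section \ref{sec:exc}, and write $\hh+i\ga$ for the non-trivial zeros. Throughout,
$$
a=\si-\hh,\qquad L=\log T\geq 9,\qquad \ell=\log H .
$$
We use the following standard facts. There are $O(\log(|\tau|+2))$ ordinates in $[\tau,\tau+1]$, and (see \cite[Lemma 12.1]{MV})
\begin{equation}\label{F1}
\zz(\hh-y+i\tau)\ll\frac{\log(|\tau|+2)}{y}\qquad(0<y\leq\hh,\ \tau\in\R).
\end{equation}
The partial fraction decomposition of $\zeta'/\zeta$ and Stirling's formula give
\begin{equation}\label{F2}
\sum_\ga\frac{y}{y^2+(\ga-t)^2}=\frac L2+\re\zz(\hh+y+it)+O(1)\qquad(0<y\leq\hh,\ T\leq t\leq2T).
\end{equation}
For $T\leq t\leq 2T$ and $\si$ in the range \eqref{range},
\begin{equation}\label{F3}
\bigg|\zz(\si+it)\bigg|+\bigg|\zz(1+it)\bigg|\ll_c\frac{L^{1-2a}}{1-\si}.
\end{equation}
When $a\geq a_1:=1/\log L$ this is contained in \cite[Corollary 13.14]{MV}. When $ca_1\leq a<a_1$ it follows from the partial fraction decomposition, from \eqref{F2} with $y=a_1$, and from
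$$
\bigg|\frac1{a+ih}-\frac1{a_1+ih}\bigg|\leq\frac{a_1}a\cdot\frac{a_1}{a_1^2+h^2}.
$$

By a \emph{weight} we mean either a fixed non-negative $w\in C_c^\infty(0,\infty)$, or the function
$$
w_a(u)=2a\si^2\int_0^u ve^{-v/2}e^{-a(u-v)}\dd v\qquad(u\geq0).
$$
Weights are extended by zero to $u<0$. To a weight $w$ we attach
$$
M(z)=\int_0^\infty w(u)e^{-zu}\dd u,\qquad S(u,\tau)=\sum_{n}\frac{\Lambda(n)}{n^{1/2+i\tau}}\,w(u-\log n).
$$
For $w=w_a$ we have
\begin{equation}\label{M}
M(z)=\frac{2a\si^2}{(z+a)(z+\hh)^2},\quad M(a)=1,\quad M(\hh)=2a\si,\quad |M(\hh+ih)|\leq\frac{2a\si}{|h|^3},
\end{equation}
and $|M(ih)|\leq2/(\frac14+h^2)$. Implied constants may depend on a smooth weight, but in the case $w=w_a$ they do not depend on $a$.

\begin{lemma}[Explicit formula]\label{lem:explicit}
For $u\geq0$ and $\tau\in\R$,
\begin{equation}\label{explicit}
S(u,\tau)=M(\hh-i\tau)e^{(1/2-i\tau)u}-\sum_\ga M(i(\ga-\tau))e^{i(\ga-\tau)u}+\mathcal R(u,\tau).
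\end{equation}
Here $\mathcal R(u,\tau)\ll e^{-u/4}\log(|\tau|+2)$, except that for $w=w_a$ with $a\leq\frac38$ one must add $ae^{-au}|\zz(1-\si+i\tau)|$ to this bound. In all cases
\begin{equation}\label{crude}
S(u,\tau)=M(\hh-i\tau)e^{(1/2-i\tau)u}+O(\log(|\tau|+2)).
\end{equation}
\end{lemma}

\begin{proof}
By Laplace inversion,
$$
S(u,\tau)=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\zz(\hh+i\tau+z)M(z)e^{zu}\dd z .
$$
Move the contour to $\re z=-\frac7{16}$ in the exceptional case, and to $\re z=-\frac14$ otherwise. The pole and the zeros of $\zeta$ give the first two terms of \eqref{explicit}. In the exceptional case we also cross the pole of $M$ at $-a$, whose residue is $2a\si^2/(1-\si)^2\ll a$. On the new line $M(z)\ll(1+|z|)^{-3}$, so \eqref{F1} bounds the remaining integral. Finally, \eqref{crude} follows from \eqref{F1} and the bound for the number of ordinates in a unit interval.
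\end{proof}

\begin{lemma}[Representation lemma]\label{lem:rep}
Let $T\leq t\leq2T$ and $2\log L\leq U\leq4\log L$. If $w=w_a$, then in the range \eqref{range}
\begin{equation}\label{rep}
\bigg|\zz(\si+it)+\int_0^US(u,t)e^{-au}\dd u\bigg|\leq2\si Le^{-aU}+O_c\bigg(\frac{L^{1-4a}+1}{(1-\si)^2}\bigg).
\end{equation}
If $w$ is smooth and $\si$ is fixed, then
\begin{equation}\label{rep2}
M(a)\zz(\si+it)+\int_0^US(u,t)e^{-au}\dd u\ll Le^{-aU}.
\end{equation}
\end{lemma}

\begin{proof}
For $\re z>\hh$ we have $\int_0^\infty S(u,t)e^{-zu}\dd u=-M(z)\zz(\hh+z+it)$. Insert \eqref{explicit} for $u\geq U$, integrate term by term, and continue analytically to $z=a$. This gives
\begin{align*}
-M(a)\zz(\si+it)=\ &\int_0^US(u,t)e^{-au}\dd u-e^{-aU}\sum_\ga\frac{M(i(\ga-t))e^{i(\ga-t)U}}{a-i(\ga-t)}\\
&+\int_U^\infty\mathcal R(u,t)e^{-au}\dd u+O(L^2/T),
\end{align*}
where the last term comes from the pole of $\zeta$. The estimate \eqref{rep2} is now immediate.

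For $w=w_a$ we use $\frac14-a^2=\si(1-\si)$ to write
\begin{equation}\label{kernel}
\bigg|\frac{M(ih)}{a-ih}\bigg|=\frac{2a\si^2}{(a^2+h^2)(\frac14+h^2)}=\frac{2\si}{1-\si}\bigg(\frac a{a^2+h^2}-2a\,\frac{\frac12}{\frac14+h^2}\bigg).
\end{equation}
By \eqref{F2} and \eqref{F3}, the sum over the zeros is at most $2\si L+O_c(L^{1-2a}(1-\si)^{-2})$ in modulus. Note also that $e^{-aU}\leq L^{-2a}$. When $a\leq\frac38$, the functional equation and \eqref{F3} give $\zz(1-\si+it)\ll_cL$. Hence the integral of $\mathcal R$ is $\ll_c L^{1/2-2a}+L^{1-4a}\ll L^{1-4a}+1$.
\end{proof}

\subsection{Sums over many points}
Let $t_1,\dots,t_R$ be as in Theorem \ref{thm:main}. Given complex numbers $\omega_r$ of modulus one, put
$$
P(n)=\frac1R\sum_{r=1}^R\omega_rn^{-it_r},\qquad\text{so that}\quad|P(n)|\leq1 .
$$

\begin{lemma}[Large values]\label{lem:halasz}
For $w=w_a$ and $u\geq0$,
$$
\frac1R\sum_{r=1}^R|S(u,t_r)|\leq(1+2d^{-3})\frac{2a\si}{\sqrt R}\,e^{u/2}+O\big(\min(e^{u/2},\,e^{u/4}\sqrt\ell\,)\big).
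$$
\end{lemma}

\begin{proof}
Call the left-hand side $\Sigma$. By \eqref{crude},
$$
\Sigma\leq S(u,0)=2a\si e^{u/2}+O(1)\ll e^{u/2}.
$$
For suitable $\omega_r$ we have $\Sigma=\sum_n\Lambda(n)n^{-1/2}P(n)w(u-\log n)$. Since $w\geq0$, the Cauchy--Schwarz inequality gives
$$
\Sigma^2\leq S(u,0)\sum_n\frac{\Lambda(n)}{\sqrt n}|P(n)|^2w(u-\log n)\leq \frac{S(u,0)}{R^2}\sum_{r,r'}|S(u,t_r-t_{r'})| .
$$
Now apply \eqref{crude} and \eqref{M}, noting that $|t_r-t_{r'}|\leq H$ and $\sum_{r'\neq r}|t_r-t_{r'}|^{-3}\leq3d^{-3}$. We obtain
$$
\Sigma^2\leq(1+3d^{-3})\frac{(2a\si)^2}{R}e^u+O(e^{u/2}\ell),
$$
and the lemma follows on taking square roots.
\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
If $R\geq2$ and all $\omega_r=1$, then
$$
\sum_{n\leq R^2}\frac{\Lambda(n)}{\sqrt n}|P(n)|^2\bigg(1-\frac{\log n}{2\log R}\bigg)\leq\frac\ell2+O(1).
$$
\end{lemma}

\begin{proof}
Let $x=R^2$ and $s=\hh+i\tau$, where $\tau$ is not an ordinate. Perron's formula with the kernel $x^z/z^2$ gives, as in \cite[Lemma 1]{So},
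$$
\sum_{n\leq x}\frac{\Lambda(n)}{n^s}\log\frac xn=-\zz(s)\log x-\bigg(\zz\bigg)'(s)+\frac{x^{1-s}}{(1-s)^2}+\sum_\ga\frac{x^{i(\ga-\tau)}}{(\ga-\tau)^2}+O(1).
$$
The partial fraction decomposition yields
$$
-\re\zz(s)=\hh\log(|\tau|+2)+O(1),\qquad\bigg(\zz\bigg)'(s)=\sum_\ga\frac1{(\ga-\tau)^2}+O(1).
$$
The two sums over zeros together have non-positive real part. Therefore
$$
\re\sum_{n\leq x}\frac{\Lambda(n)}{n^{1/2+i\tau}}\bigg(1-\frac{\log n}{\log x}\bigg)\leq\frac12\log(|\tau|+2)+O\bigg(1+\frac{R}{1+\tau^2}\bigg),
$$
and by continuity this holds for all real $\tau$. Average it over the $R^2$ values $\tau=t_r-t_{r'}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $w=w_a$. Put $\rho=\min(\sqrt R,1/\theta)$ and define $U$ by $e^{U/2}=\rho L$. Since $1/L\leq\theta\leq1$, we have $2\log L\leq U\leq4\log L$. We apply \eqref{rep} at each $t_r$, average over $r$, and use Lemma \ref{lem:halasz} inside the integral.

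As $\rho\leq\sqrt R$, the main term of Lemma \ref{lem:halasz} contributes at most
$$
(1+2d^{-3})\frac{2a\si}{\sqrt R}\cdot\frac{(\rho L)^{1-2a}}{1-\si}\leq(1+2d^{-3})\frac{2a\si}{1-\si}R^{-a}L^{1-2a}.
$$
After the substitution $e^{u/2}=yL$, its error term contributes
$$
\ll L^{1-2a}\int_0^{1/\theta}\min\big(y,\sqrt{\theta y}\,\big)\,y^{-2a-1}\dd y\leq L^{1-2a}\bigg(\frac{\theta^{1-2a}}{1-2a}+E_\si(\theta)\bigg).
$$
The terms on the right of \eqref{rep} satisfy
$$
2\si Le^{-aU}\leq2\si L^{1-2a}(R^{-a}+\theta^{2a}),\qquad L^{1-4a}+1\leq L^{1-2a}(\theta^{2a}+\theta^{1-2a}).
$$
Restricting the integral that defines $E_\si(\theta)$ to $[\theta/2,\theta]$ or to $[1/(2\theta),1/\theta]$ shows that $\theta^{1-2a}$ and $\theta^{2a}$ are both at most $2E_\si(\theta)$. Since
\begin{equation}\label{sum}
\frac{2a\si}{1-\si}+2\si=\frac{\si}{1-\si},
\end{equation}
the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
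Take $d=1$, $\theta=L^{-\delta}$ and $R=\lceil L^{2\delta}\rceil$. The right-hand side in Theorem \ref{thm:main} then has the required size. The set of $t\in[T,T+H]$ at which $|\zz(\si+it)|$ exceeds it cannot contain $R$ points with mutual distances at least $1$. Its measure is therefore at most $2R$.
\end{proof}

\section{Proof of Theorem \ref{thm:point}}

\subsection{Proof of \eqref{pointwise}}
Fix $\ep>0$ and a smooth weight $w$ supported in $(0,\ep)$ with integral $1$. Then $|M(ih)|\leq1$, $M(\hh)\leq1$ and $M(a)\geq e^{-\ep}$. Fix also $V\geq 1$ and an integer $N\geq2$. Let $\chi(v)=\max(1-|v|/V,0)$, so that $\ft\chi\geq0$ and $\int_\R\ft\chi=2\pi$. Take $T=t$ and $u_0=2\log L$, and define
$$
\psi_k(v)=\frac{1-|k|/N}{(1+\ep)L}\,\chi(v)\,S(u_0+v,kt)\qquad(0<|k|<N),
$$
with $\psi_k=0$ for $|k|\geq N$. We claim that this is a profile when $t$ is large.

Since Fej\'er's kernel is non-negative, $\sum_{|k|<N}(1-|k|/N)S(u,kt)e^{ik\al}\geq0$. By \eqref{crude}, for $|v|\leq V$ and large $t$,
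$$
S(u_0+v,0)\leq Le^{v/2}+O(1)\leq(1+\ep)Le^{v/2}.
$$
These two facts give the first condition in \eqref{profile}.

Next, \eqref{explicit} shows that, uniformly in $h\in\R$,
$$
\bigg|\int_\R\chi(v)S(u_0+v,kt)e^{-ihv}\dd v\bigg|\leq\sum_\ga f_h(\ga-kt)+o(L),\qquad f_h(y)=|M(iy)|\,\ft\chi(h-y).
$$
The functions $f_h$ have a common Lipschitz constant and a common majorant $O((1+y^2)^{-1})$. Under RH, an interval of fixed length $\eta$ at height $\tau\to\pm\infty$ contains $(\frac\eta{2\pi}+o(1))\log|\tau|$ ordinates \cite[Theorem 14.13]{Tit}. The last sum is therefore
$$
\bigg(\frac1{2\pi}\int_\R f_h(y)\dd y+o(1)\bigg)L\leq(1+o(1))L,
$$
uniformly in $h$. This gives the second condition in \eqref{profile} and proves the claim.

By the definition of $\kappa_\si$,
$$
\bigg|\int_\R\chi(v)S(u_0+v,t)e^{-av}\dd v\bigg|\leq\frac{1+\ep}{1-1/N}\,\kappa_\si L .
$$
For large $t$ and $-u_0\leq v\leq V$, the estimate \eqref{crude} and the trivial bound $|S(u,t)|\leq S(u,0)$ give $S(u_0+v,t)\ll L\min(e^{v/2},1)$. Hence \eqref{rep2} with $U=u_0+V$ yields
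\begin{align*}
e^{-\ep}\limsup_{t\to\infty}L^{2a-1}\bigg|\zz(\si+it)\bigg|\leq\ &\frac{1+\ep}{1-1/N}\,\kappa_\si+O(e^{-aV})\\
&+O\bigg(\int_\R(1-\chi(v))\min(e^{v/2},1)e^{-av}\dd v\bigg),
\end{align*}
where the implied constants depend only on $w$ and $\si$. Let $V,N\to\infty$, using dominated convergence, and then let $\ep\to0$.

\subsection{Proof of the upper bound in \eqref{kappa}}
Take $w=w_a$ and put $K(h)=M(ih)/(a-ih)$. By \eqref{kernel}, $\frac1{2\pi}\int_\R|K|=2\si$. For any profile, the identity $M(a)=1$ and Parseval's formula give
$$
\int_\R\psi_1(v)e^{-av}\dd v=\int_{-\infty}^0(\psi_1*w_a)(u)e^{-au}\dd u+\frac1{2\pi}\int_\R\ft\psi_1(h)K(h)\dd h .
$$
The first condition in \eqref{profile} implies $|\psi_1(v)|\leq e^{v/2}$, so the first term on the right is at most $2a\si/(1-\si)$ in modulus. The second is at most $2\si$. By \eqref{sum}, $\kappa_\si\leq\si/(1-\si)$.

Suppose that equality holds. We may replace $\psi_k$ by $e^{ik\beta}\psi_k$ for any real $\beta$, so there is a sequence of profiles along which $\int\ft\psi_1K\to\int|K|$. Put
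$$
\Psi(h)=\frac{|K(h)|}{K(h)}=\frac{\frac12+ih}{\frac12-ih}=\frac1{\frac12-ih}-1 .
$$
Since $|\ft\psi_1|\leq1$, we have $|\ft\psi_1-\Psi|^2|K|\leq2|K|-2\,\re(\ft\psi_1K)$. Thus $\ft\psi_1\to\Psi$ boundedly and locally in $L^2$. It follows that $\psi_1$ converges as a distribution to $e^{v/2}\mathbf 1_{v<0}-\delta_0$, where $\delta_0$ is the Dirac mass. This contradicts $|\psi_1(v)|\leq e^{v/2}$.

\subsection{Proof of the lower bound in \eqref{kappa}}
Let
$$
c_{\pm1}=\mathbf 1_{(0,1]}+\hh\mathbf 1_{(1,2]}-\hh\mathbf 1_{(2,3]},\qquad c_k=\mathbf 1_{(0,1]}\quad(|k|\geq2).
$$
We first check that $|\int_0^\infty c_k(y)y^{ih}\dd y|\leq1$ for real $h$. This is clear for $|k|\geq2$. For $k=\pm1$ the integral equals $(\frac12+2\cdot2^{ih}-\frac32\cdot3^{ih})/(1+ih)$. Let $s_1,s_2,s_3$ be the values of $|\sin(\frac h2\log x)|$ at $x=2,\frac32,3$. Then $3s_3^2\leq3(s_1+s_2)^2\leq4s_1^2+12s_2^2$, and so
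\begin{align*}
\big|\tfrac12+2\cdot2^{ih}-\tfrac32\cdot3^{ih}\big|^2&=1-4s_1^2+12s_2^2+3s_3^2\\
&\leq1+24s_2^2\leq1+6h^2\log^2\tfrac32\leq1+h^2 .
\end{align*}
Write $y=2e^{v/2}$, so that ${\rm d}y=e^{v/2}\dd v$, and set
$$
\psi_k(v)=\frac{1-|k|/N}{1+1/N}\,e^{v/2}c_k(y)\mathbf 1_{y>1/N}\qquad(0<|k|<N).
$$
By what was just shown, $|\ft\psi_k|\leq1$. The first condition in \eqref{profile} follows from the positivity of Fej\'er's kernel when $y\leq1$, and from $|c_{\pm1}|\leq\hh$ when $y>1$. Letting $N\to\infty$ and writing $b=2a$, we get
$$
\kappa_\si\geq\int_0^\infty c_1(y)(y/2)^{-b}\dd y=\frac{2+2^{b-1}-(3/2)^{1-b}}{1-b}.
$$
It remains to show that this is at least $\frac{1+b}{1-b}-\frac{b(1+b)}{18}$, that is,
$$
F(b):=\tfrac1{18}(b-b^3)+1-b+2^{b-1}-(\tfrac32)^{1-b}\geq0\qquad(0\leq b\leq1).
$$
On $[0,1]$ we have $F^{(4)}\geq\frac12\log^42-\frac32\log^4\frac32>0$, while $F''(0)=-0.006\ldots$ and $F''(1)=-0.017\ldots$. Hence $F$ is concave there. Since $F(0)=F(1)=0$, we are done. \qed

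\section{Proof of Theorem \ref{thm:exc}}\label{sec:exc}

In part (1) let $H=T$. Fix a small $\eta>0$ and let $A=1+2/\eta$. The symbol $o(1)$ refers to $H\to\infty$. Let $B$ be the asserted bound, and suppose that it fails on a set of measure greater than $L^A$.

Split this set according to the argument of $\zz(\si+it)$. If $H$ is large, we find $R\geq L^{A-1}$ points $t_r$ in it, with mutual distances at least $1$, at which the arguments lie in one arc of length $\eta$. Then
\begin{equation}\label{lower}
\mathcal M:=\bigg|\frac1R\sum_{r=1}^R\zz(\si+it_r)\bigg|\geq B\cos\eta .
\end{equation}
Take all $\omega_r=1$. For $n\leq L^4$ we have $\log n\leq2\eta\log R$, so Lemma \ref{lem:pos} gives, for large $H$,
\begin{equation}\label{L2}
\sum_{n\leq L^4}\frac{\Lambda(n)}{\sqrt n}|P(n)|^2\leq(\hh+\eta)\ell .
\end{equation}
Let $W(u)=\int_0^uw_a(v)e^{a(u-v)}\dd v$. Since $M(a)=1$, we have $0\leq W(u)\leq e^{au}$. By \eqref{rep},
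\begin{equation}\label{upper}
\mathcal M\leq e^{-aU}\sum_{n\leq e^U}\frac{\Lambda(n)}{\sqrt n}|P(n)|\,W(U-\log n)+2\si Le^{-aU}+O(L^{1-4a}+1).
\end{equation}

\subsection{Proof of (1)}
Take $U=2\log L$. If $|P(n)|$ is replaced by $1$, the first term in \eqref{upper} becomes $\int_0^US(u,0)e^{-au}\dd u$. By \eqref{crude} and \eqref{sum}, the right-hand side then becomes $(\frac\si{1-\si}+o(1))L^{1-2a}$. We estimate what is saved by keeping $|P(n)|$.

The Laplace transform of $W$ is $2a\si^2(z^2-a^2)^{-1}(z+\hh)^{-2}$. Thus $W$ is $2a\si^2$ times the convolution on $[0,\infty)$ of $a^{-1}\sinh(au)$ and $ue^{-u/2}$. Hence $W\geq2a\si^2q$, where
$$
q(u)=\int_0^u(u-v)ve^{-v/2}\dd v=4u-16+(4u+16)e^{-u/2}
$$
is non-negative and increasing. Put $q_0=q(\log16)$. We use $1-|P|\geq\hh(1-|P|^2)$, then \eqref{L2}, and then the prime number theorem:
\begin{align*}
&\sum_{n\leq L^2}\frac{\Lambda(n)}{\sqrt n}(1-|P(n)|)\,q(U-\log n)\\
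&\qquad\geq\frac12\sum_{n\leq L^2}\frac{\Lambda(n)}{\sqrt n}\min\big(q(U-\log n),q_0\big)-\frac{q_0}2(\hh+\eta)L\\
&\qquad=\frac L2\bigg(\int_0^{\log16}q(u)e^{-u/2}\dd u-\eta q_0+o(1)\bigg).
\end{align*}
The last integral equals $\frac{27}4-9\log2>0.51$. Consequently
$$
\mathcal M\leq\Big(\frac\si{1-\si}-a\si^2(0.51-\eta q_0)+o(1)\Big)L^{1-2a}.
$$
Since $B=(\frac\si{1-\si}-\hh a\si^2)L^{1-2a}$, this contradicts \eqref{lower} when $\eta$ is small and $T$ is large.

\subsection{Proof of (2)}
Now $b=2a>\hh$. Taking $U=4\log L$ in \eqref{upper}, we get
$$
\mathcal M\leq\sum_{n\leq L^4}\frac{\Lambda(n)}{\sqrt n}\,n^{-a}|P(n)|+O(1).
$$
For $x>0$ and $0\leq p\leq1$ we have
$$
n^{-a}p-\hh x^{-a}p^2\leq\begin{cases}n^{-a}-\hh x^{-a}&\text{if }n\leq x,\\ \hh x^an^{-2a}&\text{if }n>x.\end{cases}
$$
Choose $\sqrt x=\frac{2b-1}{8b}\ell$. By \eqref{L2} and the prime number theorem,
\begin{align*}
\mathcal M&\leq\frac{1+2\eta}4\,x^{-a}\ell+\bigg(\frac2{1-b}-1+\frac1{2b-1}+o(1)\bigg)x^{1/2-a}\\
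&=\bigg(\frac1{4(1-b)}+\frac\eta2+o(1)\bigg)\bigg(\frac{8b}{2b-1}\bigg)^b\ell^{1-b}.
\end{align*}
This contradicts \eqref{lower} when $\eta$ is small in terms of $\ep$ and $\si$, and $H$ is large. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Fix $\si$, $R$ and $\theta$. For $k\in\Z^R\setminus\{0\}$, put $\theta_k=\theta$ if $k_1+\dots+k_R=0$, and $\theta_k=1$ otherwise. An \emph{$(R,\theta)$-profile} is defined like a profile, except that it is indexed by $\Z^R\setminus\{0\}$ and that \eqref{profile} is replaced by
$$
e^{v/2}+\sum_k\psi_k(v)e^{ik\cdot\al}\geq0\quad(\al\in\R^R),\qquad|\ft\psi_k(h)|\leq\theta_k .
$$
For $R=1$ this is just a profile. Let $e_1,\dots,e_R$ be the standard basis of $\Z^R$. Choose $\xi_1,\dots,\xi_R\in(0,1)$ with $1,\xi_1,\dots,\xi_R$ linearly independent over $\mathbb Q$, and put $t_r(T)=T+\xi_rT^\theta$.

\begin{lemma}[Realization]\label{lem:real}
For every sequence $\psi^{(j)}$ of $(R,\theta)$-profiles there are $Z\in\mathcal Z$ and $T_j\to\infty$ such that, for $1\leq r\leq R$ and $j\to\infty$,
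$$
-\frac{Z'}Z\big(\si+it_r(T_j)\big)=\bigg(\int_\R\psi^{(j)}_{e_r}(v)e^{-av}\dd v+o(1)\bigg)(\log T_j)^{2-2\si}.
$$
\end{lemma}

\begin{proof}
We first build one factor. Fix an $(R,\theta)$-profile supported in $[-V,V]$ and a number $0<\ep<1$, and let $T\to\infty$. Implied constants may depend on these data. The index $k$ runs over a finite symmetric set that contains the $e_r$ and all $k$ with $\psi_k\neq0$.

Put $\tau_k=\sum_rk_rt_r(T)$. Then $|\tau_k|\asymp T^{\theta_k}$, and $|\tau_k-\tau_{k'}|\gg T^\theta$ for $k\neq k'$. With $u_0=2\log L$, define
$$
N_k=\bigg\lfloor\frac{\theta_kL}{u_0}\bigg\rfloor,\qquad\beta_k(u)=\frac{(1-\ep)L\,\psi_k(u-u_0)}{N_ku},\qquad B_k(z)=\int_0^\infty\beta_k(u)e^{-zu}\dd u,
$$
and consider the entire function
$$
G(s)=\prod_k\big(1+B_k(s-\hh-i\tau_k)\big)^{N_k}.
$$

\emph{Zeros.} We have $\beta_k(u_0+v)=(1-\ep+o(1))\psi_k(v)/\theta_k$ uniformly in $v$. Hence, for large $T$, $|B_k|\leq1-\ep/2$ on the imaginary axis. By the maximum principle the same holds to its right. So $G$ has no zeros in $\re s\geq\hh$.

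\emph{Primes.} Expanding the logarithms, we obtain for large $\re s$
\begin{equation}\label{logG}
\log G(s)=\int_0^\infty e^{-(s-1/2)u}g(u)\frac{{\rm d}u}u,
\end{equation}
where
$$
g(u)=u\sum_kN_ke^{i\tau_ku}\sum_{m\geq1}\frac{(-1)^{m-1}}m\beta_k^{*m}(u)
$$
and $\beta_k^{*m}$ is the $m$-fold convolution. The function $g$ is real. The terms with $m=1$ are supported in $|u-u_0|\leq V$, and their sum is
$$
(1-\ep)L\sum_k\psi_k(u-u_0)e^{i\tau_ku}\geq-(1-\ep)e^{u/2}.
$$
For $m\geq2$, the function $\beta_k^{*m}$ vanishes for $u<m(u_0-V)$, and
$$
|\beta_k^{*m}(u)|\leq\frac1{2\pi}\int_\R|B_k(ih)|^2\dd h=\|\beta_k\|_2^2\ll1 .
$$
These terms therefore add up to $O(Lu^2)$. They are supported in $u\geq4\log L-2V$, where $Lu^2=o(e^{u/2})$ uniformly. So for large $T$ we have
$$
-(1-\ep)e^{u/2}\leq g(u)\leq O(e^{u/2})\qquad(u>0).
$$
Moreover, $g(u)=0$ for $u<u_0-V$, and $g(u)e^{-u/2}\to0$ as $u\to\infty$. In particular \eqref{logG} holds for $\re s>1$.

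\emph{Growth.} Since $\psi_k$ has bounded variation, for $|\re z|\leq2$ we have
$$
|B_k(z)|+\frac{|B_k'(z)|}{u_0}\ll\frac{e^{-u_0\re z}}{1+|\im z|}.
$$
Let $0\leq\re s\leq2$, and let $I$ be the union of the disjoint intervals $|y-\tau_k|\leq T^{\theta/2}$. If $|\im s-\tau_k|>T^{\theta/2}$, then the logarithm and the log-derivative of the $k$th factor are $O(L^2T^{-\theta/2})$. Hence $G=1+o(1)$ and $G'/G=o(1)$ when $\im s\notin I$. On the $k$th interval,
\begin{align*}
\log|G(s)|&\leq N_k\big(u_0\max(\hh-\re s,0)+O(1)\big)\\
&\leq\big(\max(\hh-\re s,0)+o(1)\big)\log|\im s| .
\end{align*}

\emph{Values.} At $s=\si+it_r(T)$ only the factor with $k=e_r$ matters, and $B_{e_r}(a)=o(1)$. Thus
\begin{equation}\label{value}
-\frac{G'}G(s)=-\frac{N_{e_r}B'_{e_r}(a)}{1+B_{e_r}(a)}+o(1)=\bigg((1-\ep)\int_\R\psi_{e_r}(v)e^{-av}\dd v+o(1)\bigg)L^{1-2a}.
\end{equation}

We now carry out this construction for each $\psi^{(j)}$, and call the results $G_j$, $g_j$, $I_j$. We take $\ep_j$ so small that the factor $1-\ep_j$ changes the integrals in \eqref{value} by at most $1/j$. Put
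$$
\lambda_j(u)=e^{u/2}-e^{-u/2}+g_1(u)+\dots+g_j(u),
$$
so that $\lambda_j(u)\sim e^{u/2}$ as $u\to\infty$. Choose the $T_j$ successively, so large that:
\begin{itemize}
\item all the terms $o(1)$ under \emph{Growth} and \emph{Values} are at most $2^{-j}$ in modulus;
\item $I_j$ is disjoint from $[-j,j]$ and from $I_1,\dots,I_{j-1}$;
\item $g_j$ vanishes on $[0,j]$, and $\int_0^\infty|g_j(u)|e^{-(1/2+1/j)u}\dd u\leq2^{-j}$;
\item $\lambda_{j-1}(u)\geq(1-\ep_j)e^{u/2}$ on the support of $g_j$.
\end{itemize}
By induction every $\lambda_j$ is non-negative, and so is $\lambda=\lim_j\lambda_j$. The product
$$
Z(s)=\frac s{s-1}\prod_{j\geq1}G_j(s)
$$
converges locally uniformly in $\re s>0$, and for $\re s>1$
$$
\log Z(s)=\int_0^\infty e^{-(s-1/2)u}\lambda(u)\frac{{\rm d}u}u .
$$
It has no zeros in $\re s>\hh$. Each height lies in at most one $I_j$, and the other factors contribute $O(1)$ to $\log|Z|$ and to $Z'/Z$ there. Hence $Z\in\mathcal Z$, and \eqref{value} gives the stated asymptotic formula.
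\end{proof}

Part (1) of the theorem follows by taking $R=1$ and a sequence of profiles that approaches the supremum $\kappa_\si$.

For part (2), let $p(\al)=\sum_kp_ke^{ik\cdot\al}$ be a non-negative trigonometric polynomial in $R$ variables with $p_0=1$. Let $\rho>0$ satisfy $\rho|p_k|\leq\theta_k$ for all $k\neq0$. Then
$$
\psi_k(v)=p_k\,e^{v/2}\,\mathbf 1_{[\rho/2,\rho]}(e^{v/2})
$$
is an $(R,\theta)$-profile, because $\|\psi_k\|_1=\rho|p_k|$. It satisfies
$$
\bigg|\int_\R\psi_{e_r}(v)e^{-av}\dd v\bigg|\geq|p_{e_r}|\,\rho^{1-2a}.
$$
We make three choices.

First, $p=\prod_r(1+\cos\al_r)$ and $\rho=\theta$ give the lower bound $\hh\theta^{1-2a}$.

Second, take $p=\prod_r(1+\theta\cos\al_r)$ and $\rho=1/\theta$. A non-zero $k$ whose entries add up to zero has at least two non-zero entries, so $|p_k|\leq\theta^2$ for such $k$. All other $k\neq0$ have $|p_k|\leq\theta$. This choice gives $\hh\theta^{2a}$.

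Third, put $X=\sum_re^{i\al_r}$ and $\rho=\sqrt R$. Let $p$ be the convolution of $1+\re(X/|X|)$ with $\prod_r(1+\cos\al_r)$, with respect to normalized measure on the torus. Translating all the $\al_r$ by the same amount shows that, for $k\neq0$, we have $p_k=0$ unless $\sum_rk_r=\pm1$. Such a $k$ has at least $R$ distinct permutations, so $|p_k|\leq R^{-1/2}$ by symmetry and Bessel's inequality. Also, by symmetry and H\"older's inequality,
$$
p_{e_r}=\frac{\|X\|_1}{4R}\geq\frac{\|X\|_2^3}{4R\,\|X\|_4^2}\geq\frac1{4\sqrt{2R}},
$$
since $\|X\|_2^2=R$ and $\|X\|_4^4\leq2R^2$. This choice gives $\frac16R^{-a}$.

Apply Lemma \ref{lem:real} to the constant sequence formed by the best of the three profiles. \qed

\end{document}
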